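\documentclass[a4paper, 12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathds{R}}
\newcommand{\EE}{\mathds{E}}
\newcommand{\PP}{\mathds{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Xr}{X^{\rm ref}}
\newcommand{\taur}{\tau_n^{\rm ref}}

\begin{document}

\title[A short derivation of Ensemble Kalman-Bucy Filters]{A short derivation of Ensemble Kalman-Bucy Filters with the exact uniform rate}
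\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lange's theorem that the Ensemble Kalman Filter and the Ensemble Square Root Filters converge to the Ensemble Kalman-Bucy Filter and the Ensemble Transform Kalman-Bucy Filter for Lipschitz-continuous, unbounded model and observation operators. One argument covers all of these filters, and it needs no a priori moment bound on the discrete-time ensemble. For step size $h$, the stopped mean-squared error is $O(h)$ uniformly over the grid, and uniformly in time for a continuous interpolation. For the piecewise constant interpolation we show that the uniform rate $h$ of the original statement is false and that the exact order is $h\log(1/h)$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
In continuous-time filtering one estimates a signal $\Xr$ from noisy observations $Y$. We work with the model
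\begin{align}
\dd \Xr_t &= f(\Xr_t)\dd t + Q^{\frac12}\dd W_t, \qquad \Xr_t\in\R^d,\label{signal}\\
\dd Y_t &= g(\Xr_t)\dd t + C^{\frac12}\dd V_t, \qquad Y_t\in\R^p,\label{obs}
\end{align}
with globally Lipschitz-continuous $f$ and $g$ and symmetric positive definite $Q$ and $C$. Ensemble-based Kalman-type filters move $M\geq2$ particles with a gain computed from their empirical moments. In discrete time the standard examples are the Ensemble Kalman Filter (EnKF, \cite{burgers1998}) and the Ensemble Square Root Filters (ESRF, \cite{tippett2003}). Their continuous-time counterparts are the Ensemble Kalman-Bucy Filter (EnKBF) and the Ensemble Transform Kalman-Bucy Filter (ETKBF).

The passage from discrete to continuous time was carried out formally in \cite{bergemann2012} and \cite{kelly2014}. Lange and Stannat justified it for bounded $f$ and $g$ in \cite{LS1}, and for linear observations and deterministic model perturbations in \cite{LS2}. The general case is due to Lange \cite[Theorems 4.2 and 4.3]{lange}. Those theorems state that an initial mean-squared error $O(h)$ leads to
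\begin{equation}\label{printed}
\EE\Big[\sup_{t\in[0,T\wedge\tau_n\wedge\tau_n^h\wedge\taur]}\ \sum_{i=1}^M\big\|X^{(i),a}_{\nu(t)}-X^{(i)}_t\big\|^2\Big]\leq \mathcal{C}h,
\end{equation}
and that $\PP[\taur\leq T\wedge\tau_n]\to0$ for suitable thresholds. Here $h$ is the step size, $\nu(t)=\lfloor t/h\rfloor$, and the stopping times, recalled below, limit the spread of both ensembles and the distance to the signal.

The statement \eqref{printed} needs a correction. If $f=g=0$ and the initial ensembles agree, the error consists of Brownian increments within the grid cells, and the largest of their squares has order $h\log(1/h)$. In fact \eqref{printed} fails for every $f$ and $g$ once $n$ is large (Proposition \ref{sharp}). The logarithm is lost in \cite{lange} where the supremum of $\|X^{(i)}_{t}-X^{(i)}_{h\nu(t)}\|^2$ is estimated. We prove \eqref{printed} with the optimal right-hand side $\mathcal{C}h\log(eT/h)$. We also prove the bound $\mathcal{C}h$ when the supremum runs over the grid, when it stands outside the expectation, and when the discrete filter is interpolated continuously. The hypotheses are not strengthened, and the stopped interval remains closed.

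The proof in \cite{lange} rests on explicit gain estimates for each algorithm, moment bounds for both ensembles and an accuracy theorem, with two stochastic Gronwall lemmas to control the stopping times. We keep its outer frame, an error equation followed by Gronwall's inequality, and replace these ingredients by three observations.
\begin{enumerate}
\item Each discrete filter is described exactly by two gains that are smooth in $h$ and in the centered ensembles. Its continuous counterpart has the same gains at $h=0$. The comparison of the gains therefore follows from compactness, and no remainder term arises.
\item The discrete ensemble is the continuous one plus the error. Its size can thus be absorbed in the Gronwall inequality for the error and needs no estimate of its own.
\item The exit probabilities of the continuous filter vanish because its paths are continuous. Those of the discrete filter then vanish as a consequence of the convergence.
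\end{enumerate}

Several of our tools are borrowed. The continuous interpolation appears in \cite{LS1}, a two-gain form of the ESRF (with a remainder) in \cite{LS2}, and a gain form of the transform filter in \cite{bishop2017}. The trace inequality that excludes explosion is the one of \cite{LS1,LS3,lange}. Localizing Euler-type schemes by stopping is classical, see \cite{gyongy1998,higham2002,protter2020}. Bl\"omker, Schillings, Wacker and Weissmann \cite{bloemker2022} apply it to ensemble Kalman inversion, including the idea behind the second half of (3). Their theorems do not cover the filters considered here, whose gain depends on the model noise of the current step.

Sections \ref{secCont} and \ref{secDiscr} bring the continuous-time and the discrete-time algorithms into a common form. Section \ref{secLimit} contains the main result, Theorem \ref{main}, and its proof. Three short lemmas and the lower bound are proved in the appendices.

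\subsection{Notation}
An ensemble is a matrix $x=[x^{(1)},\dots,x^{(M)}]\in\R^{d\times M}$, and $\|\cdot\|$ is always the Euclidean (Frobenius) norm, so that $\|x\|^2=\sum_i\|x^{(i)}\|^2$. The maps $f$ and $g$ act column by column. With $\one=(1,\dots,1)^T\in\R^M$, let
\[
J:=\tfrac1M\one\one^T,\qquad \Pi:=\Id-J,\qquad P(x):=\tfrac1{M-1}x\Pi x^T.
\]
Thus $J$ and $\Pi$ are orthogonal projections, $x\Pi$ is the centered ensemble, and the empirical covariance satisfies $\tr P(x)=\|x\Pi\|^2/(M-1)$. Since $\Pi$ annihilates matrices with equal columns, $f(x)\Pi=(f(x)-f(xJ))\Pi$, and likewise for $g$. Hence
\begin{equation}\label{centered}
\|f(x)\Pi\|\leq\|f\|_{\rm Lip}\|x\Pi\|,\qquad \|g(x)\Pi\|\leq\|g\|_{\rm Lip}\|x\Pi\|.
\end{equation}

The processes $W,V,W^{(i)},V^{(i)}$, $1\leq i\leq M$, are independent standard Brownian motions, and $\bW:=[W^{(i)}]_{i=1}^M$, $\bV:=[V^{(i)}]_{i=1}^M$. They are independent of the initial values $(\Xr_0,X_0,X_0^a)$ of the signal and the two filters, and $\EE\|\Xr_0\|^2<\infty$. Let $(\mathcal{F}_t)$ be the filtration generated by the initial values and the Brownian motions. All filtrations are augmented in the usual way. We write $\EE_0$ and $\PP_0$ for conditioning on the initial values, and set
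\[
A:=1+\|\Xr_0\|,\qquad \Lambda:=1+\sup_{t\leq T}\big(\|W_t\|+\|V_t\|+\|\bW_t\|+\|\bV_t\|\big).
\]
The variable $\Lambda$ has moments of all orders and is independent of the initial values. The symbol $\lesssim$ hides a deterministic constant that depends only on $T,M,f,g,Q,C$ and on the thresholds $n,m_n$ introduced below. It never depends on $h$ or on the initial values.

\section{Continuous-time ensemble-based filtering algorithms}\label{secCont}
\noindent
With the gain $K_0(x):=\frac1{M-1}x\Pi g(x)^TC^{-1}$, the EnKBF is the system
\[
\dd X_t^{(i)}=f(X_t^{(i)})\dd t+Q^{\frac12}\dd W_t^{(i)}+K_0(X_t)\big(\dd Y_t+C^{\frac12}\dd V_t^{(i)}-g(X_t^{(i)})\dd t\big),
\]
and, with $\bar g_t:=\frac1M\sum_ig(X_t^{(i)})$, the ETKBF is the system
\[
\dd X_t^{(i)}=f(X_t^{(i)})\dd t+Q^{\frac12}\dd W_t^{(i)}+K_0(X_t)\big(\dd Y_t-\tfrac12(g(X_t^{(i)})+\bar g_t)\dd t\big).
\]
Let $\theta=1$ for the EnKBF and $\theta=0$ for the ETKBF, and define
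\begin{gather*}
\hat K_0:=\tfrac{1+\theta}2K_0,\qquad B_t:=C^{\frac12}(V_t\one^T+\theta\bV_t),\qquad \Gamma_t(x):=g(\Xr_t\one^T)-g(x),\\
b_0(t,x):=K_0(x)\Gamma_t(x)J+\hat K_0(x)\Gamma_t(x)\Pi.
\end{gather*}
Note that $\Gamma_t(x)\Pi=-g(x)\Pi$. After inserting \eqref{obs}, both filters read
\begin{equation}\label{SDE}
\dd X_t=\big(f(X_t)+b_0(t,X_t)\big)\dd t+Q^{\frac12}\dd\bW_t+K_0(X_t)\dd B_t.
\end{equation}
For thresholds $n,m_n>0$ we use the stopping times of \cite{lange},
\begin{align*}
\tau_n&:=\inf\{t>0:\tr P(X_t)>n\},\\
\taur&:=\inf\{t>0:\|X_t-\Xr_t\one^T\|^2>m_n\}.
\end{align*}

\subsection{Well-posedness}
\begin{lemma}\label{wellposed}
Equation \eqref{SDE} has a unique global strong solution.
\end{lemma}
\noindent
This is shown in Appendix \ref{appWell}. Continuous paths are bounded on $[0,T]$, so for \emph{every} sequence $m_n\to\infty$ and every $T>0$,
\begin{equation}\label{exit}
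\lim_{n\to\infty}\PP[\tau_n\wedge\taur\leq T]=0.
\end{equation}

\subsection{Bounds up to the stopping time}
Put $\tau:=T\wedge\taur$. For $s<\tau$ we have $\|X_s\Pi\|\leq\|X_s-\Xr_s\one^T\|\leq\sqrt{m_n}$. Moreover, Gronwall's inequality applied pathwise to \eqref{signal} gives $\|\Xr_s\|\lesssim A\Lambda$. Together with \eqref{centered} this yields
\begin{equation}\label{stopped}
\|K_0(X_s)\|+\|b_0(s,X_s)\|\lesssim1,\qquad \|X_s\|\lesssim A\Lambda\qquad(s<\tau).
\end{equation}
From now on let $h=T/L$ with $L\in\mathds{N}$, and $t_k:=kh$.

\begin{lemma}\label{increments}
For $1\leq k\leq L$ let $\omega_k:=\sup_{t\in[t_{k-1},t_k]}\|X_{t\wedge\tau}-X_{t_{k-1}\wedge\tau}\|$. Then
\[
\EE_0[\omega_k^4]\lesssim A^4h^2,\qquad \EE_0\big[\max_{k}\omega_k^2\big]\lesssim A^2h\log(eT/h).
\]
\end{lemma}
\noindent
This is a standard consequence of \eqref{stopped}; see Appendix \ref{appIncr}.

\section{Discrete-time ensemble-based filtering algorithms}\label{secDiscr}
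\noindent
For $t\in[t_{k-1},t_k)$ put $\eta(t):=t_{k-1}$, $\nu(t):=k-1$ and $\nu_+(t):=k$. Increments are written $\Delta Y_k:=Y_{t_k}-Y_{t_{k-1}}$, and similarly for other processes.

\subsection{Algorithms}
Starting from $X_0^f:=X_0^a$, all filters alternate the forecast
\begin{equation}\label{forecast}
X_k^f=X_{k-1}^a+hf(X_{k-1}^a)+Q^{\frac12}\Delta\bW_k
\end{equation}
with an update. For an ensemble $x$ abbreviate $E=x\Pi$, $\cG=g(x)\Pi$ and
\[
C_h:=C+\tfrac h{M-1}\cG\cG^T,\qquad S_h:=\Id+\tfrac h{M-1}\cG^TC^{-1}\cG.
\]
The Kalman gain is $K_h(x):=\frac1{M-1}E\cG^TC_h^{-1}$. With the gains evaluated at $X_k^f$, each update has the form
\begin{equation}\label{update}
X_k^a=X_k^f+K_h\big(\Delta Y_k\one^T+\theta C^{\frac12}\Delta\bV_k-hg(X_k^f)J\big)-h\hat K_hg(X_k^f)\Pi .
\end{equation}
The EnKF is the case $\theta=1$, $\hat K_h:=K_h$. For $\theta=0$, formula \eqref{update} applies the Kalman update to the mean and replaces $E$ by $E-h\hat K_h\cG$. This covers the ESRF of \cite{lange}:
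\begin{itemize}
\item The unperturbed filter of \cite{whitaker2002} is defined by
\[
\hat K_h:=\tfrac1{M-1}E\cG^TC_h^{-\frac12}\big(C^{\frac12}+C_h^{\frac12}\big)^{-1}.
\]
\item The adjustment and transform filters (EAKF/ETKF) replace $E$ by $ES_h^{-1/2}$, which \cite{lange} writes as a first-order expansion plus a remainder. Since $\Id-S_h^{-1/2}=S_h^{-1/2}(\Id+S_h^{1/2})^{-1}(S_h-\Id)$, we have $ES_h^{-1/2}=E-h\hat K_h\cG$ with
\[
\hat K_h:=\tfrac1{M-1}ES_h^{-\frac12}\big(\Id+S_h^{\frac12}\big)^{-1}\cG^TC^{-1}.
\]
\end{itemize}
In all three cases, setting $h=0$ gives the gains $K_0$ and $\hat K_0$ of Section \ref{secCont} for the same value of $\theta$.

Let $\kappa$ be the first $k\in\{0,\dots,L\}$ with $\tr P(X_k^f)>n$, and $\kappa=t_\kappa=\infty$ if there is none. The third stopping time in \eqref{printed} is
\[
\tau_n^h:=\inf\{t\in(0,T]:\tr P(X^f_{\nu(t)})>n\}=t_\kappa.
\]

\subsection{Interpolation}
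Extend the definition of $b_0$ by
\[
b_h(t,x):=K_h(x)\Gamma_t(x)J+\hat K_h(x)\Gamma_t(x)\Pi.
\]
By \eqref{obs}, the update \eqref{update} adds $\int_{t_{k-1}}^{t_k}b_h(s,X_k^f)\dd s+K_h(X_k^f)\Delta B_k$ to the forecast. Therefore the continuous process
\begin{equation}\label{interp}
\begin{aligned}
\tilde X_t:=X_0^a&+\int_0^t\big(f(X^a_{\nu(s)})+b_h(s,X^f_{\nu_+(s)})\big)\dd s\\
&+Q^{\frac12}\bW_t+\int_0^tK_h(X^f_{\nu_+(s)})\dd B_s
\end{aligned}
\end{equation}
satisfies $\tilde X_{t_k}=X_k^a$ for $0\leq k\leq L$.

The last integrand is not $(\mathcal{F}_t)$-adapted, because $X_k^f$ contains $\Delta\bW_k$. We therefore let $\mathcal{H}_t$ be generated by $\mathcal{F}_t$ and the whole path of $\bW$. By independence, $(V,\bV)$ remains a Brownian motion for $(\mathcal{H}_t)$, and now $X_k^f$ is $\mathcal{H}_{t_{k-1}}$-measurable. The $\dd B$-integral in \eqref{SDE} is a limit of Riemann sums, so it is the same in both filtrations.

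\section{Continuous time limit}\label{secLimit}
\noindent
When we subtract \eqref{SDE} from \eqref{interp}, the model noise cancels. The error $D:=\tilde X-X$ thus satisfies
\begin{equation}\label{error}
D_t=D_0+\int_0^t\alpha_s\dd s+\int_0^t\beta_s\dd B_s
\end{equation}
with the $(\mathcal{H}_t)$-adapted integrands
\begin{align*}
\alpha_s&:=f(X^a_{\nu(s)})-f(X_s)+b_h(s,X^f_{\nu_+(s)})-b_0(s,X_s),\\
\beta_s&:=K_h(X^f_{\nu_+(s)})-K_0(X_s).
\end{align*}
The next lemma, proved in Appendix \ref{appGain}, is all we need to know about the gains.

\begin{lemma}\label{gains}
Let $h,t\in[0,T]$ and $x,z\in\R^{d\times M}$. Then
\begin{equation}\label{growth}
\|K_h(z)\|+\|\hat K_h(z)\|\lesssim\|z\Pi\|^2,\qquad \|b_h(t,z)\|\lesssim\|z\Pi\|^2\|z-\Xr_t\one^T\|.
\end{equation}
If $\tr P(z)\leq n$ and $\|x-\Xr_t\one^T\|^2\leq m_n$, then also
\begin{equation}\label{lipschitz}
\|K_h(z)-K_0(x)\|+\|b_h(t,z)-b_0(t,x)\|\lesssim\|z-x\|+h.
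\end{equation}
\end{lemma}

\begin{theorem}\label{main}
Let $(X_k^f,X_k^a)$ be the EnKF and $X$ the EnKBF, or let $(X_k^f,X_k^a)$ be one of the ESRF and $X$ the ETKBF, driven by the same Brownian motions. Assume that
\begin{equation}\label{initial}
\EE\|X_0^a-X_0\|^2\leq c_0h,
\end{equation}
and put $\sigma:=T\wedge\tau_n^h\wedge\taur$. Then
\begin{align}
\EE\Big[\max_{k:\,t_k\leq\sigma}\|X_k^a-X_{t_k}\|^2\Big]\leq\EE\Big[\sup_{t\in[0,\sigma]}\|\tilde X_t-X_t\|^2\Big]&\leq\mathcal{C}h,\label{resGrid}\\
\sup_{t\in[0,T]}\EE\Big[\mathds{1}_{\{t\leq\sigma\}}\|X^a_{\nu(t)}-X_t\|^2\Big]&\leq\mathcal{C}h,\label{resFixed}\\
\EE\Big[\sup_{t\in[0,\sigma]}\|X^a_{\nu(t)}-X_t\|^2\Big]&\leq\mathcal{C}h\log\frac{eT}h,\label{resUnif}
\end{align}
where $\mathcal{C}$ depends only on $T,M,n,m_n,f,g,Q,C,c_0$ and $\EE\|\Xr_0\|^2$. Moreover, for any choice $m_n\to\infty$ and every $T>0$ we have $\PP[\taur\leq T]\to0$ as $n\to\infty$.
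\end{theorem}
\noindent
Stopping at $\tau_n$ as well, as in \eqref{printed}, can only decrease these quantities.

\begin{proof}
The last assertion is contained in \eqref{exit}. For the others we show
\begin{equation}\label{goal}
\EE_0\Big[\sup_{t\leq\sigma}\|D_t\|^2\Big]\lesssim\varepsilon^2,\qquad\text{where }\varepsilon:=\|D_0\|+A\sqrt h.
\end{equation}
Let $\rho_1\leq\rho_2\leq T$ be $(\mathcal{H}_t)$-stopping times and $q\in\{2,4\}$. The inequalities of H\"older and Burkholder-Davis-Gundy, applied to \eqref{error}, give
\begin{equation}\label{BDG}
\EE_0\Big[\sup_{t\in[\rho_1,\rho_2]}\|D_t-D_{\rho_1}\|^q\Big]\lesssim\EE_0\int_{\rho_1}^{\rho_2}\big(\|\alpha_s\|+\|\beta_s\|\big)^q\dd s.
\end{equation}
They hold under $\EE_0$ because the initial values are $\mathcal{H}_0$-measurable.

Let $s<\sigma$. From $X^a_{\nu(s)}=X_{\eta(s)}+D_{\eta(s)}$ and \eqref{stopped} we get $\|f(X^a_{\nu(s)})\|\lesssim A\Lambda+\|D_{\eta(s)}\|$. With \eqref{forecast} this gives
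\begin{equation}\label{distance}
\|X^a_{\nu(s)}-X_s\|+\|X^f_{\nu_+(s)}-X_s\|+h\lesssim\|D_{\eta(s)}\|+\delta_s,
\end{equation}
where
\[
\delta_s:=\|X_s-X_{\eta(s)}\|+\|\Delta\bW_{\nu_+(s)}\|+hA\Lambda.
\]

We split $[0,\sigma]$ at $\rho:=\sigma\wedge t_{(\kappa-1)^+}$, since the forecast $X^f_\kappa$ exceeds the threshold $n$. This is an $(\mathcal{H}_t)$-stopping time because $\{\kappa\leq k+1\}\in\mathcal{H}_{t_k}$.

\smallskip\noindent
\emph{The interval $[0,\rho]$.} For $s<\rho$ we have $\nu_+(s)<\kappa$, so \eqref{lipschitz} applies with $z=X^f_{\nu_+(s)}$ and $x=X_s$. By \eqref{distance},
\[
\|\alpha_s\|+\|\beta_s\|\lesssim\|D_{\eta(s)}\|+\delta_s.
\]
Lemma \ref{increments} shows $\EE_0[\mathds{1}_{\{s<\rho\}}\delta_s^4]\lesssim A^4h^2$. By \eqref{BDG} with $q=4$, the quantities $u_k:=\EE_0[\sup_{t\leq t_k\wedge\rho}\|D_t\|^4]$ therefore satisfy
\[
u_k\lesssim\varepsilon^4+h\sum_{j=0}^{k-1}u_j,\qquad 0\leq k\leq L.
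\]
The discrete Gronwall inequality yields $u_L\lesssim\varepsilon^4$. In particular \eqref{goal} holds with $\rho$ in place of $\sigma$.

\smallskip\noindent
\emph{The interval $[\rho,\sigma]$.} On the event $\{\rho<\sigma\}$ we have $1\leq\kappa\leq L$ and $\rho=t_{\kappa-1}<\sigma\leq t_\kappa$. Multiplying \eqref{update} by $\Pi$ gives
\[
X_k^a\Pi=X_k^f\Pi+\theta K_hC^{\frac12}\Delta\bV_k\Pi-h\hat K_hg(X_k^f)\Pi.
\]
As $\tr P(X^f_{\kappa-1})\leq n$, the bounds \eqref{growth} and \eqref{centered} show $\|X^a_{\kappa-1}\Pi\|\lesssim\Lambda$. (For $\kappa=1$ use $X_0^a=X_0^f$.) By \eqref{forecast} and \eqref{centered}, also $\|X^f_\kappa\Pi\|\lesssim\Lambda$.

Let $\rho\leq s<\sigma$. Then $\delta_s\lesssim A\Lambda$ by \eqref{stopped}, so \eqref{distance} bounds both $\|X^a_{\kappa-1}-X_s\|$ and $\|X_\kappa^f-\Xr_s\one^T\|$ by a multiple of $\|D_\rho\|+A\Lambda$. Now \eqref{growth} and \eqref{stopped} give
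\[
\|\alpha_s\|+\|\beta_s\|\lesssim\Lambda^2\big(\|D_\rho\|+A\Lambda\big).
\]
Since $\sigma-\rho\leq h$, estimate \eqref{BDG} with $q=2$ and the Cauchy-Schwarz inequality yield
\[
\EE_0\Big[\sup_{t\in[\rho,\sigma]}\|D_t-D_\rho\|^2\Big]\lesssim h\,\EE_0\big[\Lambda^4\|D_\rho\|^2+A^2\Lambda^6\big]\lesssim h\big(u_L^{1/2}+A^2\big)\lesssim\varepsilon^2.
\]
This proves \eqref{goal}.

\smallskip
Taking expectations and using \eqref{initial} and $\EE[A^2]<\infty$ gives \eqref{resGrid}. Finally, for $t\leq\sigma$ we have
\[
\|X^a_{\nu(t)}-X_t\|\leq\|D_{\eta(t)}\|+\omega_{\nu_+(t)},
\]
where $\omega_{L+1}:=0$. So \eqref{resFixed} and \eqref{resUnif} follow from \eqref{resGrid} and the two bounds of Lemma \ref{increments}.
\end{proof}

\noindent
The discrete stopping time, which is treated separately in \cite[Theorem 3.1]{lange}, can now be removed in a few lines.

\begin{corollary}\label{nostop}
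In the setting of Theorem \ref{main}, let $m_n\to\infty$. Then
\[
\lim_{n\to\infty}\limsup_{h\to0}\PP\big[\tau_n\wedge\tau_n^h\wedge\taur\leq T\big]=0.
\]
Consequently $h^{-1/2}\max_{k\leq L}\|X_k^a-X_{t_k}\|$ is bounded in probability as $h\to0$.
\end{corollary}
\begin{proof}
Fix $n$. The map $x\mapsto\sqrt{\tr P(x)}$ is $1$-Lipschitz. On the event $\{\tau_n^h\leq T<\tau_{n/4}\wedge\taur\}$ we therefore have, with $\rho=t_{(\kappa-1)^+}$,
\[
\tfrac12\sqrt n\leq\|X^f_\kappa-X_\rho\|\lesssim\sup_{t\leq\sigma}\|D_t\|+\max_k\|\Delta\bW_k\|+hA\Lambda.
\]
The second inequality is \eqref{distance} at $s=\rho$ if $\kappa\geq1$, and is trivial if $\kappa=0$. The right-hand side tends to $0$ in probability as $h\to0$, so the probability of the event tends to $0$. The first claim now follows from \eqref{exit}. The second follows from the first, \eqref{resGrid} and Markov's inequality.
\end{proof}

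\noindent
The logarithm in \eqref{resUnif} cannot be dropped for any choice of the coefficients.

\begin{proposition}\label{sharp}
In the setting of Corollary \ref{nostop}, let $n$ be sufficiently large. Then for all sufficiently small $h$,
\[
\EE\Big[\sup_{t\in[0,T\wedge\tau_n\wedge\tau_n^h\wedge\taur]}\|X^a_{\nu(t)}-X_t\|^2\Big]\geq\frac{Q_{11}}{50}\,h\log\frac Th.
\]
In particular, \eqref{printed} is false.
\end{proposition}
\noindent
The argument is given in Appendix \ref{appSharp}. This obstruction comes from L\'evy's modulus of continuity and is well known in the uniform approximation of diffusions, see \cite{mueller2002}.

\section{Discussion and Conclusion}
\noindent
The choice of algorithm enters the proof of Theorem \ref{main} only through Lemma \ref{gains}. The theorem therefore holds for every update \eqref{update} whose gains are locally Lipschitz functions of $(h,E,\cG)$, are bounded by a multiple of $\|E\|\|\cG\|$, and reduce to $K_0$ and $\hat K_0$ at $h=0$. One example is the deterministic EnKF of \cite{sakov2008}, for which $\theta=0$ and $\hat K_h=\frac12K_h$. This gives a precise form to the suggestion in \cite{LS2,lange} that the ETKBF is the common limit of square root filters.

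As in \cite{lange}, the constants grow with the time horizon and with the thresholds. Corollary \ref{nostop} removes the stopping times only in probability. Unstopped mean-square rates and estimates uniform in $T$ require further information on the filters and are not addressed here.

\appendix
\section{Kalman gain estimates}\label{appGain}
\begin{proof}[Proof of Lemma \ref{gains}]
Up to the factor $\frac1{M-1}$, each gain is a product of $E$, $\cG^T$ and inverses of symmetric matrices that are bounded below by a fixed positive multiple of $\Id$. Its norm is therefore $\lesssim\|E\|\|\cG\|$. Now \eqref{growth} follows from \eqref{centered} and $\|\Gamma_t(z)\|\leq\|g\|_{\rm Lip}\|z-\Xr_t\one^T\|$.

Inversion and the square root are smooth on positive definite matrices. Each gain is thus a smooth function of $(h,E,\cG)\in[0,T]\times\R^{d\times M}\times\R^{p\times M}$, and hence Lipschitz on bounded sets. Under the hypotheses of \eqref{lipschitz} we have $\|z\Pi\|+\|x\Pi\|\lesssim1$. By \eqref{centered}, the points $(h,z\Pi,g(z)\Pi)$ and $(0,x\Pi,g(x)\Pi)$ then lie in a fixed bounded set. Their distance is $\lesssim\|z-x\|+h$, so
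\[
\|K_h(z)-K_0(x)\|+\|\hat K_h(z)-\hat K_0(x)\|\lesssim\|z-x\|+h.
\]
For the drift write
\[
K_h(z)\Gamma_t(z)-K_0(x)\Gamma_t(x)=K_h(z)\big(g(x)-g(z)\big)+\big(K_h(z)-K_0(x)\big)\Gamma_t(x),
\]
and likewise for $\hat K$. Since $\|K_h(z)\|+\|\hat K_h(z)\|+\|\Gamma_t(x)\|\lesssim1$, this proves \eqref{lipschitz}.
\end{proof}

\section{Results on the continuous-time filters}
\subsection{Proof of Lemma \ref{wellposed}}\label{appWell}
Multiply $K_0$ and $\hat K_0$ by $\chi(\tr P(x))$, where $\chi$ is Lipschitz, compactly supported and equal to $1$ on $[0,n]$. The gains become bounded, so the system for $(\Xr,X)$ has locally Lipschitz coefficients of linear growth, and hence a unique global strong solution. This solution satisfies \eqref{SDE} up to $\tau_n$, and by pathwise uniqueness the solutions for different $n$ are consistent. It remains to show that $\PP[\tau_n\leq T]\to0$ for every $T$.

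Up to $\tau_n$, with $E_t=X_t\Pi$, $\cG_t=g(X_t)\Pi$ and $K_0=K_0(X_t)$,
\[
\dd E_t=\big(f(X_t)\Pi-\tfrac{1+\theta}2K_0\cG_t\big)\dd t+\big(Q^{\frac12}\dd\bW_t+\theta K_0C^{\frac12}\dd\bV_t\big)\Pi.
\]
Put $\gamma_t:=\tr(K_0CK_0^T)\geq0$. Then $\langle E_t,K_0\cG_t\rangle=\tr(K_0\cG_tE_t^T)=(M-1)\gamma_t$. Since $\tr\Pi=M-1$, It\^o's formula shows that $\tr P(X_t)$ has the drift
\[
\tfrac2{M-1}\langle E_t,f(X_t)\Pi\rangle-(1+\theta)\gamma_t+\tr Q+\theta\gamma_t\leq2\|f\|_{\rm Lip}\tr P(X_t)+\tr Q.
\]
Its martingale part has bounded integrands before $\tau_n$. Gronwall's inequality gives
\[
n\,\PP_0[\tau_n\leq T]\leq\EE_0\big[\tr P(X_{T\wedge\tau_n})\big]\leq e^{2\|f\|_{\rm Lip}T}\big(\tr P(X_0)+T\tr Q\big).
\]
Hence $\PP[\tau_n\leq T]\to0$ by dominated convergence.\qed

\subsection{Proof of Lemma \ref{increments}}\label{appIncr}
We use the exponential martingale inequality \cite[Chapter IV, (3.16)]{revuz1999}: a continuous local martingale $N$ with $N_0=0$ and $\langle N\rangle_\infty\leq v$ satisfies $\PP[\sup_t|N_t|\geq y]\leq2e^{-y^2/(2v)}$.

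By \eqref{stopped}, the drift in \eqref{SDE} is $\lesssim A\Lambda$ before $\tau$. Thus $\omega_k\lesssim hA\Lambda+\mu_k$, where $\mu_k$ is defined like $\omega_k$ with $X_t$ replaced by the $(\mathcal{F}_t)$-local martingale $Q^{1/2}\bW_t+\int_0^tK_0(X_s)\dd B_s$. Again by \eqref{stopped}, each entry of this process, stopped at $\tau$, has quadratic variation $\lesssim h$ over $[t_{k-1},t_k]$. So there is a constant $c$ with $1\leq c\lesssim1$ such that
\[
\PP_0[\mu_k^2>hy]\leq ce^{-y/c},\qquad y\geq0.
\]
Integration gives $\EE_0[\mu_k^4]\lesssim h^2$, and a union bound gives
\[
\EE_0\big[\max_k\mu_k^2\big]\leq h\int_0^\infty\min\big(1,cLe^{-y/c}\big)\dd y\lesssim h\log(eL).
\]
Since $L=T/h$, both claims follow.\qed

\section{Optimality of the uniform rate}\label{appSharp}
\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\mathcal{E}_h:=\sup_{t\leq T}\|X^a_{\nu(t)}-X_t\|$. The process $X^a_{\nu(\cdot)}$ is constant on each $[t_{k-1},t_k)$, so the continuous process $X$ oscillates by at most $2\mathcal{E}_h$ on each closed cell. Hence $\|X_t-X_s\|\leq4\mathcal{E}_h$ for $s,t\in[0,T]$ with $|t-s|\leq h$.

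The $(1,1)$ entry of $X$ is the sum of a continuously differentiable process and a continuous $(\mathcal{F}_t)$-local martingale $N$ with $N_0=0$. As $\bW$ and $B$ are independent, $\dd\langle N\rangle_t\geq Q_{11}\dd t$. By the Dambis-Dubins-Schwarz theorem \cite[Chapter V, (1.6)]{revuz1999}, $N_t=Z_{\langle N\rangle_t}$ for a standard Brownian motion $Z$. Define $s_j$ by $\langle N\rangle_{s_j}=jQ_{11}h$. Then $s_j-s_{j-1}\leq h$ and $s_L\leq T$, and the increments $N_{s_j}-N_{s_{j-1}}$ are independent with law $\mathcal{N}(0,Q_{11}h)$. Moreover
\[
4\mathcal{E}_h\geq\max_{1\leq j\leq L}|N_{s_j}-N_{s_{j-1}}|-Rh,
\]
where $R$, the supremum of the norm of the drift of $X$ on $[0,T]$, is finite and does not depend on $h$.

Since $L\,\PP[|Z_1|>\sqrt{\log L}]\to\infty$, the maximum exceeds $\sqrt{Q_{11}h\log L}$ with probability tending to $1$ as $h\to0$. Therefore
\[
\PP\big[\mathcal{E}_h^2\geq\tfrac1{25}Q_{11}h\log L\big]\longrightarrow1.
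\]
By Corollary \ref{nostop}, for large $n$ and small $h$ this event and $\{\tau_n\wedge\tau_n^h\wedge\taur>T\}$ occur together with probability at least $\frac12$. The claim follows.
\end{proof}

\end{document}
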